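\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conditions}{Conditions}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lp}{lp}

\title{A short proof of the $n^{1/3}$ law for the diameter of the\\ inhomogeneous minimum spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each node of the complete graph a positive weight, and each edge an exponential capacity whose rate is the product of the weights of its endpoints. A theorem of Safsafi states that, under a fourth moment condition, the expected diameter and typical distances of the minimum spanning tree are of order $n^{1/3}$. We give a short, self-contained proof that needs only three moments. Its main step bounds the longest path of a rank-1 random graph directly, using Jensen's inequality and the van den Berg--Kesten inequality. After that, a second moment lower bound is all we need to know about the giant component. The proof uses no surplus estimate, no exponential concentration and no scaling limit.
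\end{abstract}

\section{Introduction}

\subsection{The model}

Let $\W=(w_1,\dots,w_n)$ be a vector of positive node weights, which may depend on $n$, and let $\ell_n=\sum_i w_i$. The edges $\{i,j\}$ of the complete graph on $\{1,\dots,n\}$ receive independent exponential capacities $E_{\{i,j\}}$ of rates $w_iw_j$. For $p\in[0,+\infty]$, the edges of capacity at most $p$ form the rank-1 inhomogeneous random graph $G(\W,p)$.

Let $\T$ be the minimum spanning tree (MST), that is, the almost surely unique spanning tree of least total capacity. We use its two classical constructions. Kruskal's algorithm \cite{Kr} scans the edges by increasing capacity and keeps those that close no cycle. Prim's algorithm \cite{Pr} starts from any node and repeatedly adds the cheapest edge from a visited node to an unvisited one. By the first construction, $\T(\W,p)=\T\cap G(\W,p)$ is the minimum spanning forest of $G(\W,p)$, and it consists of one spanning tree of each connected component.

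For equal weights, the total capacity of the MST was studied by Frieze \cite{Fr}. Addario-Berry, Broutin and Reed \cite{ABR} proved that its expected diameter is of order $n^{1/3}$, and its scaling limit was constructed in \cite{ABGM}. Safsafi \cite{Saf} extended the diameter estimate to the model above. The purpose of this article is to give a simpler proof of that extension.

\subsection{Notations and the exploration process}

Paths are self-avoiding, and the length of a path is its number of edges. For a graph $G$, we write $d_G$ for the graph distance, $\diam(G)$ for the largest distance between two nodes of the same component, and $\lp(G)$ for the length of a longest path. For a set $S$ of nodes, $G[S]$ is the graph induced on $S$, $G-S$ is the graph induced on the complement $S^c$, and $w(S)=\sum_{i\in S}w_i$. We identify components with their sets of nodes.

We explore $G(\W,p)$, for $p<\infty$, by means of a queue. This is Limic's form \cite{Li} of the breadth-first walk of Aldous \cite{Al}. Let $\xi_1,\dots,\xi_n$ be independent exponential variables of rates $w_1,\dots,w_n$. Node $i$ arrives at time $\xi_i$ and requires a service of duration $pw_i$. A single server treats the nodes in order of arrival. A busy period is a maximal interval of time during which the server works.

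\begin{Lemma}\label{queue}
The partition of the nodes according to the busy period in which they arrive has the law of the partition into components of $G(\W,p)$.
\end{Lemma}

\begin{proof}
Call $j$ a child of $i$ if it arrives during the service of $i$. By lack of memory, given the past when that service starts, each node $j$ still to arrive becomes a child of $i$ independently with probability $1-e^{-pw_iw_j}$. When the queue empties, the next node is chosen among the remaining ones proportionally to its weight. These are the transition rules of a breadth-first search of $G(\W,p)$ that starts each new component at a node chosen proportionally to its weight. Each tree of the search corresponds to one busy period.
\end{proof}

We assume the following throughout.

\begin{Conditions}\label{cond}
There is a positive random variable $W$ such that, as $n\to\infty$:
\begin{enumerate}[(i)]
\item the empirical distribution of $w_1,\dots,w_n$ converges weakly to the law of $W$;
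\item $\frac1n\sum_i w_i^3\to\E[W^3]<\infty$;
\item $\sum_i w_i^2=\ell_n+o(n^{2/3})$.
\end{enumerate}
\end{Conditions}

These follow from the conditions of \cite{Saf}, which also require a finite fourth moment. We prove both main theorems of that article.

\begin{Theorem}\label{main}
Under Conditions \ref{cond}, uniformly over $p\in[1/\ell_n,+\infty]$,
\[
\E[\diam(\T(\W,p))]=\Theta(n^{1/3}).
\]
In particular, this holds for $p=1/\ell_n+f_n/\ell_n^{4/3}$ with any $f_n\ge0$.
\end{Theorem}

\begin{Theorem}\label{typical}
Assume Conditions \ref{cond}. Let $c>1$ and $p_n\in[c/\ell_n,+\infty]$, and let $U_n,V_n$ be independent uniform nodes of the largest tree of $\T(\W,p_n)$. Then
\[
\E[d_{\T}(U_n,V_n)]=\Theta(n^{1/3}).
\]
\end{Theorem}

The proofs never use which spanning tree is chosen inside a component of $G(\W,1/\ell_n)$. So, as in \cite{Saf}, the theorems also hold for any increasing process of spanning forests of $(G(\W,p))_{p\ge1/\ell_n}$.

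\subsection{Further discussion and related work}

In statistical physics, the paths of the MST are the optimal paths under strong disorder, and the exponent $1/3$ was predicted in that setting \cite{BBCHS}. Power law weights with infinite third moment lead to other exponents; see Bhamidi and Sen \cite{BS}. The application of Theorem \ref{typical} to i.i.d.\ capacities on a supercritical graph is discussed in \cite{Saf}, and we do not revisit it.

Our outline is the one introduced in \cite{ABR} and followed in \cite{Saf}. One looks at the giant component along a geometric sequence of times, bounds each increase of its diameter by the longest path outside it, and finally attaches the remaining components by their cheapest edges. The length of the earlier proofs comes from the estimates that this outline seems to require. In \cite{Saf}, a longest path is bounded through the height of an exploration tree and the surplus of its component. This takes the exponential bounds of the companion article \cite{Saf0} on the sizes, weights, surpluses and number of components, as well as two couplings with Galton--Watson trees and an iterated pruning of the giant. The lower bounds there rest on the scaling limit of \cite{BDW}.

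Three observations remove the need for those estimates in the upper bound.
\begin{enumerate}
\item The probability that a node starts a path of length $r$ satisfies a branching inequality, however many cycles the graph has. A long path contains many nodes that start two disjoint long paths. Together, these facts bound the expected longest path below, at and above criticality (Lemma \ref{longest}).
\item At distance $\eps$ above criticality, that bound is $O(n\eps^2)$, and Chebyshev's inequality shows that the giant is too small with probability $O(1/(n\eps^3))$. The product $O(1/\eps)$ is an acceptable error. So each scale can be treated separately, in expectation.
\item The giants at successive times need not be nested, so no uniqueness statement is needed.
\end{enumerate}
The lower bounds follow from the same estimate on the giant and from counting paths.

Several tools are borrowed. The recursion in Lemma \ref{longest} is the classical one for the survival probability of a branching process, and the comparison of these graphs with branching processes is due to Norros and Reittu \cite{NR}. Nachmias and Peres \cite{NP} bound the diameter of critical clusters from above by counting nodes with a long arm, and from below by comparing the volumes of balls and clusters. We adapt both ideas. Removing a monotone conditioning with Harris' inequality is a standard device in percolation. Prim's order was used to explore random graphs by Broutin and Marckert \cite{BM}. The comparison of two runs of Prim's algorithm, which we need only for Theorem \ref{typical}, appears for lattices in Bai, Gu and Peres \cite{BGP}, following Jackson and Read \cite{JR}.

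\section{First ingredients of the proof}

\subsection{The phase transition}

Multiplying all the weights by $a>0$ amounts to dividing all the capacities by $a^2$, and leaves $\T$ unchanged. We take $a=\sum_iw_i^2/\sum_iw_i^3$, which tends to $\E[W^2]/\E[W^3]$, and from now on $w_i$ denotes the rescaled weight. By Conditions \ref{cond}(i) and (ii), the cubes of the weights are uniformly integrable. Hence there is a constant $B\ge1$ such that, for large $n$,
\begin{equation}\label{norm}
N:=\sum_iw_i^2=\sum_iw_i^3\ge\frac nB,
\qquad
\sum_{i:\,w_i\le B}w_i^3\ge0.99N.
\end{equation}
H\"older's inequality gives $N\le n$ and $\sum_iw_i\le n$. In the new scale, put
\[
G_\eps=G\Big(\W,\frac{1+\eps}{N}\Big),
\qquad
\nu(\eps,U)=\frac{1+\eps}{N}\sum_{i\in U}w_i^2 .
\]
The number $\nu(\eps,U)$ is the branching factor of $G_\eps[U]$. The product $p\sum_iw_i^2$ is not affected by the rescaling. So by Condition (iii), the original value $p=1/\ell_n$ corresponds to some $\eps=\delta_n=o(n^{-1/3})$, and $p=c/\ell_n$ corresponds to $\eps=c-1+o(1)$.

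\medskip
\noindent\textbf{Notation.} We assume that $n$ is large. The letter $A$ denotes constants that depend only on $B$ and may change from line to line. We call $\eps$ \emph{admissible} if $N^{-1/3}\le\eps\le\eps_*:=1/(50B)$.
\medskip

We measure a set $S$ of nodes by
\[
Q(S)=\sum_{i\in S:\,w_i\le B}w_i^2 .
\]
The \emph{giant} $H_\eps$ is the component of $G_\eps$ with the largest value of $Q$. Ties are broken in favour of the component containing the smallest label. Call $S$ \emph{$\eps$-heavy} if $Q(S)\ge\frac32\eps N$. Such a set satisfies
\begin{equation}\label{heavy}
w(S)\ge\frac{Q(S)}{B}\ge\frac{\eps n}{B^2},
\qquad
\nu\big(\tfrac54\eps,S^c\big)\le\big(1+\tfrac54\eps\big)\big(1-\tfrac32\eps\big)\le1-\frac\eps4 .
\end{equation}
Thus the graph outside an $\eps$-heavy set is still subcritical at time $\frac54\eps$. Accordingly, let $\eps_k=(5/4)^kN^{-1/3}$ for $k\ge0$, and let $K$ be the last index for which $\eps_k$ is admissible. The next two theorems are proved in Sections \ref{sec:small} and \ref{sec:giant}.

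\begin{Theorem}\label{small}
For every admissible $\eps$:
\begin{enumerate}[(a)]
\item $\P(H_\eps\text{ is not $\eps$-heavy})\le A/(N\eps^3)$;
\item $\E[\lp(G_{5\eps/4}-H_\eps)]\le A\eps^{-1}\big(1+\log(N\eps^3)\big)$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{giant}
We have $\E[\diam(\T[H_{\eps_K}])]\le An^{1/3}$.
\end{Theorem}

\subsection{The supercritical phase}\label{sec:super}

We now deduce the upper bound on $\E[\diam(\T)]$ from these two theorems. Condition on $G_\eps$ and contract each component to a point. Between two components $C,C'$ keep only the cheapest edge, and subtract $(1+\eps)/N$ from its capacity. By lack of memory, the new capacities are independent exponentials of rates $w(C)w(C')$. So the \emph{contracted graph} is again an instance of our model, with weights $w(C)$. By Kruskal's algorithm, its MST consists of the edges of $\T$ that join distinct components.

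\begin{Lemma}\label{prim}
Run Prim's algorithm from a fixed node in the model with arbitrary positive weights $(y_i)$. Condition on the edges chosen so far and on their capacities. For a visited node $i$, let $a_i$ be the largest capacity chosen after the visit of $i$, with $a_i=0$ for the most recent node.
\begin{enumerate}[(a)]
\item The edges with at least one unvisited endpoint have independent capacities. These have their original laws, except that an edge at a visited node $i$ is shifted up by $a_i$.
\item The next node is chosen among the unvisited ones proportionally to its weight.
\end{enumerate}
\end{Lemma}

\begin{proof}
All that the run reveals about these edges is that those at a visited node $i$ have lost every comparison, which means that they exceed $a_i$. Lack of memory gives (a). For unvisited $j$, let $m_j$ be the least capacity from $j$ to a visited node. By (a), the $m_j$ are independent and $\P(m_j>x)=e^{-y_jh(x)}$, where $h(x)=\sum_{i\text{ visited}}y_i(x-a_i)_+$ is an increasing bijection of $[0,\infty)$. So the $h(m_j)$ are independent exponentials of rates $y_j$, and the next node is the one for which $h(m_j)$ is smallest.
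\end{proof}

Take $\eps=\eps_K\ge\frac45\eps_*$, and let $R$ be the height of the MST of the contracted graph, rooted at $H_\eps$. The path of $\T$ from any node to $H_\eps$ meets at most $R$ other components, so
\[
\diam(\T)\le\diam(\T[H_\eps])+2R\big(1+\lp(G_\eps-H_\eps)\big).
\]
Suppose that $H_\eps$ is $\eps$-heavy, and run Prim's algorithm in the contracted graph from another component. The number of steps needed to reach $H_\eps$ bounds the depth of that component. By Lemma \ref{prim}(b) and \eqref{heavy}, each step reaches $H_\eps$ with conditional probability at least $\eps/B^2$. A union bound gives $\P(R>j\mid G_\eps)\le n(1-\eps/B^2)^j$, and hence $\E[R\mid G_\eps]\le A\log n$. If $H_\eps$ is not $\eps$-heavy, which has probability at most $A/n$, we use $\diam(\T)\le n$. Theorems \ref{small} and \ref{giant} therefore give
\begin{equation}\label{upper}
\E[\diam(\T)]\le An^{1/3}+A(\log n)^2+A=O(n^{1/3}).
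\end{equation}

\subsection{Known results}

We quote only the following three general inequalities.
\begin{itemize}
\item \textbf{Harris} \cite{Ha}. If $F$ is a bounded nonincreasing function and $F'$ a bounded nondecreasing function of finitely many independent real random variables, then $\E[FF']\le\E[F]\,\E[F']$.
\item \textbf{van den Berg--Kesten} \cite{BK}. In a finite random graph with independent edges, let $\mathcal A$ and $\mathcal B$ be events preserved by adding edges. The probability that there are two disjoint sets of present edges, one ensuring $\mathcal A$ and the other $\mathcal B$, is at most $\P(\mathcal A)\P(\mathcal B)$.
\item \textbf{Doob}. A square integrable martingale $(S_k)_{k\le m}$ satisfies $\E[\max_kS_k^2]\le4\E[S_m^2]$.
\end{itemize}

\section{The small components}\label{sec:small}

\subsection{Removing the giant}

We first show that the giant is usually heavy, so that its complement is subcritical.

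\begin{proof}[Proof of Theorem \ref{small}(a)]
Use the queue of Lemma \ref{queue} with $p=(1+\eps)/N$. Let $J=[0.1\eps,1.8\eps]$ and $I=\{i:\xi_i\in J\}$. It is enough to show that, outside an event of probability $A/(N\eps^3)$, the set $I$ is $\eps$-heavy and the server works throughout $J$.

The variable $Q(I)$ is a sum of independent terms. By \eqref{norm}, and since $B\eps\le1/50$,
\[
\E[Q(I)]\ge1.7\eps\,e^{-2B\eps}\sum_{w_i\le B}w_i^3\ge1.6\,\eps N,
\qquad
\operatorname{Var}(Q(I))\le2\eps\sum_{w_i\le B}w_i^5\le2B^2\eps N.
\]
By Chebyshev's inequality, $I$ fails to be $\eps$-heavy with probability at most $A/(N\eps)$.

Next let $M(s)=\sum_iw_i\ind(\xi_i\le s)$. The work received by time $s$ is $pM(s)$, so the server is working at time $s$ whenever $pM(s)>s$. From $1-e^{-x}\ge x-x^2/2$ we get $\E[M(s)]\ge N(s-s^2/2)$. Hence, for $s\in J$,
\[
p\,\E[M(s)]-s\ge s\Big(\eps-\frac{(1+\eps)s}{2}\Big)\ge\frac{\eps^2}{200}.
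\]
The server therefore works throughout $J$ unless $\Delta:=\sup_{s\le2\eps}|M(s)-\E[M(s)]|$ is at least $N\eps^2/400$. We bound $\Delta$ by the usual symmetrization. Let $M'$ be an independent copy of $M$, and let $\sigma_i$ be independent uniform signs. Then
\[
\E[\Delta^2]\le\E\sup_{s\le2\eps}\big(M(s)-M'(s)\big)^2
\le4\,\E\sup_{s\le2\eps}\Big(\sum_i\sigma_iw_i\ind(\xi_i\le s)\Big)^2
\le16\sum_iw_i^2\,\P(\xi_i\le2\eps).
\]
The first inequality is Jensen's. The second holds because multiplying the $i$-th term of $M-M'$ by $\sigma_i$ preserves the law of that process. The third is Doob's inequality, applied conditionally on the $\xi_i$, with the nodes listed in order of arrival. Thus $\E[\Delta^2]\le32\eps N$, and $\P(\Delta\ge N\eps^2/400)\le A/(N\eps^3)$.
\end{proof}

Conditioning on the giant can only make the rest of the graph sparser.

\begin{Lemma}\label{outside}
Suppose that $\P(H_\eps=S)>0$. Let $F$ be a bounded nonincreasing function of the capacities of the edges inside $S^c$. Then $\E[F\mid H_\eps=S]\le\E[F]$.
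\end{Lemma}

\begin{proof}
The event $\{H_\eps=S\}$ is the intersection of two events. The first is that $S$ is a component of $G_\eps$, and it is independent of the capacities inside $S^c$. The second, $\mathcal D$, is that no component of $G_\eps-S$ is preferred to $S$ by the rule defining the giant. It depends only on the capacities inside $S^c$. Raising these capacities can only split components, which neither increases $Q$ nor decreases the smallest label. So $\ind_{\mathcal D}$ is nondecreasing, and Harris' inequality gives $\E[F\mid H_\eps=S]=\E[F\mid\mathcal D]\le\E[F]$.
\end{proof}

\subsection{A direct bound on the longest path}

The next lemma is the main step. It does not assume that the graph is subcritical.

\begin{Lemma}\label{longest}
Let $0<\eps\le1$, let $U$ be a fixed set of nodes and let $\nu=\nu(\eps,U)$. For every integer $j\ge0$,
\[
\E[\lp(G_\eps[U])]\le A\big(\eps^{-1}+j+N\eps^2\nu^{2j}\big).
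\]
\end{Lemma}

\begin{proof}
Let $p=(1+\eps)/N$. For $v\in U$, let $q_r(v)$ be the probability that $v$ starts a path of length $r$ in $G_\eps[U]$, and put
\[
\theta_r=p\sum_{v\in U}w_vq_r(v).
\]
The sequence $(\theta_r)$ is nonincreasing, and $\theta_0\le2B$.

Fix $v\in U$, and let $X$ be the total weight of the nodes that start a path of length $r$ in $G_\eps[U\setminus\{v\}]$. Then $p\,\E[X]\le\theta_r$. The node $v$ starts a path of length $r+1$ exactly when it is adjacent to one of those nodes, and the edges at $v$ are independent of $G_\eps[U\setminus\{v\}]$. By Jensen's inequality,
\begin{equation}\label{arm}
q_{r+1}(v)=\E\big[1-e^{-pw_vX}\big]\le1-e^{-w_v\theta_r}\le w_v\theta_r .
\end{equation}
Multiplying by $pw_v$ and summing over $v$ gives two recursions:
\begin{equation}\label{rec}
\theta_{r+1}\le\nu\theta_r,
\qquad
\theta_{r+1}\le p\sum_{v=1}^nw_v\big(1-e^{-w_v\theta_r}\big)\le(1+\eps)\theta_r-2\kappa\theta_r^2,
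\end{equation}
where $\kappa=\frac15e^{-2B^2}$. For the last step we used \eqref{norm} and, for the nodes with $w_v\le B$, the bound $1-e^{-x}\le x-\frac12e^{-2B^2}x^2$ on $[0,2B^2]$.

Let $m=\lceil1/\eps\rceil$. We claim that $\theta_m\le\eps/\kappa$. Otherwise, for every $r<m$ the second recursion gives $0<\theta_{r+1}\le\theta_r(1-\kappa\theta_r)$, so that $1/\theta_{r+1}\ge1/\theta_r+\kappa$. Then $1/\theta_m\ge\kappa/\eps$, a contradiction. The first recursion now yields $\theta_{m+j}\le\eps\nu^j/\kappa$.

Take $r=m+j$, and let $Y$ be the number of nodes that start two edge-disjoint paths of length $r+1$ in $G_\eps[U]$. All the nodes of a longest path have this property, except possibly the first $r+1$ and the last $r+1$. Hence $\lp(G_\eps[U])\le2r+1+Y$. By the van den Berg--Kesten inequality and \eqref{arm},
\[
\E[Y]\le\sum_{v\in U}q_{r+1}(v)^2\le N\theta_r^2\le\kappa^{-2}N\eps^2\nu^{2j}.\qedhere
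\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}(b)]
For a fixed set $S$, let $g(S)=\E[\lp(G_{5\eps/4}-S)]$. By Lemma \ref{outside}, it suffices to bound $\E[g(H_\eps)]$. We apply Lemma \ref{longest} at time $\frac54\eps$ with $U=S^c$.

If $S$ is $\eps$-heavy, take $j=\lceil2\eps^{-1}\log(N\eps^3)\rceil$. By \eqref{heavy} we have $\nu^{2j}\le e^{-\eps j/2}\le1/(N\eps^3)$, so $g(S)\le A\eps^{-1}(1+\log(N\eps^3))$. For any other $S$, take $j=0$. Since $N\eps^3\ge1$, this gives $g(S)\le AN\eps^2$. By part (a), these sets contribute at most $AN\eps^2/(N\eps^3)=A/\eps$ to $\E[g(H_\eps)]$.
\end{proof}

\section{The diameter of the giant component}\label{sec:giant}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{giant}]
Let $D_k=\diam(\T[H_{\eps_k}])$. Lemma \ref{longest} with $j=0$ gives
\[
\E[D_0]\le\E[\lp(G_{\eps_0})]\le AN^{1/3}.
\]
A path of $\T[H_{\eps_{k+1}}]$ is a path of $G_{\eps_{k+1}}$. Since $\T[H_{\eps_k}]$ is a subtree of $\T$, the path either misses it or meets it in a single subpath. In both cases,
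\[
D_{k+1}\le D_k+2+2\lp(G_{\eps_{k+1}}-H_{\eps_k}).
\]
Taking expectations and using Theorem \ref{small}(b), we obtain
\[
\E[D_K]\le AN^{1/3}+AN^{1/3}\sum_{k\ge0}(1+k)(4/5)^k\le An^{1/3}.\qedhere
\]
\end{proof}

This completes the proof of \eqref{upper}.

\subsection{The lower bound}

We show that the giant is too heavy to fit in a small ball. Put $\bar w_x=1+w_x$ and $\bar w(S)=|S|+w(S)$. The added $1$ will be useful for Theorem \ref{typical}. For a graph $G$ and $r\in[0,\infty]$, let $Z_r(G)$ be the sum of $\bar w_x\bar w_y$ over the ordered pairs $(x,y)$, including those with $x=y$, that are joined in $G$ by a path of length at most $r$.

Let $0<\eps\le1$, $p=(1+\eps)/N$ and $\nu=\nu(\eps,U)$. An edge $\{i,j\}$ is present with probability at most $pw_iw_j$. So the expected number of paths of length $k\ge1$ from $x$ to $y$ in $G_\eps[U]$ is at most $pw_xw_y\nu^{k-1}$. Therefore
\begin{equation}\label{count}
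\E[Z_r(G_\eps[U])]\le\sum_x\bar w_x^2+p\Big(\sum_x\bar w_xw_x\Big)^2\sum_{1\le k\le r}\nu^{k-1}
\le An\sum_{0\le k\le r}\nu^k .
\end{equation}
Since $\nu\le1+\eps$, we have in particular
\begin{equation}\label{count2}
\E[Z_{1/\eps}(G_\eps)]\le An/\eps .
\end{equation}

\begin{Lemma}\label{lower}
For admissible $\eps$, we have $\P(\diam(G_\eps)\le1/\eps)\le A/(N\eps^3)$.
\end{Lemma}

\begin{proof}
If $\diam(G_\eps)\le1/\eps$ and $H_\eps$ is $\eps$-heavy, then $Z_{1/\eps}(G_\eps)\ge w(H_\eps)^2\ge(\eps n/B^2)^2$. Apply Markov's inequality with \eqref{count2}, together with Theorem \ref{small}(a).
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{typical}}

\begin{proof}[Proof of Theorem \ref{main}]
The forests $\T(\W,p)$ increase to $\T$, so their diameter is nondecreasing in $p$. The upper bound is thus \eqref{upper}, and it suffices to prove the lower bound for $\T\cap G_{\delta_n}$.

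Take $\eps=\lambda N^{-1/3}$, with $\lambda$ a large constant. By Lemma \ref{lower}, with probability at least $1/2$ the graph $G_\eps$ has two nodes at distance exactly $r=\lfloor1/\eps\rfloor$. Choose such a pair, and a shortest path between them, as a function of $G_\eps$. For large $n$ we have $|\delta_n|\le\eps$. Given $G_\eps$, its edges belong to $G_{\delta_n}$ independently. By concavity of $1-e^{-x}$, each does so with probability at least
\[
\frac{1+\delta_n}{1+\eps}\ge1-2\eps .
\]
So the chosen path lies in $G_{\delta_n}$ with probability at least $(1-2\eps)^{1/\eps}\ge e^{-3}$. Its endpoints are then in the same tree of $\T\cap G_{\delta_n}$. Their distance in that tree is at least $r$, because the tree is contained in $G_\eps$. Hence
\[
\E[\diam(\T\cap G_{\delta_n})]\ge\tfrac12e^{-3}\lfloor N^{1/3}/\lambda\rfloor .\qedhere
\]
\end{proof}

The rest of the article concerns only Theorem \ref{typical}. For it we show that a ball of radius $r$ in $\T$ has $O(r^3)$ nodes on average. For equal weights, and with $n\to\infty$ before $r\to\infty$, the exact asymptotics are due to Makowiec \cite{Ma}. We need radii up to $n^{1/3}$.

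\begin{Lemma}\label{volume}
For admissible $\eps$, the expected number of ordered pairs $(u,v)$ with $d_\T(u,v)\le1/\eps$ is at most $An/\eps^3$.
\end{Lemma}

\begin{proof}
Write $G=G_\eps$ and $H=H_\eps$. By Theorem \ref{small}(a), the event that $H$ is not $\eps$-heavy contributes at most $An/\eps^3$. So we condition on $G$ and suppose that $H$ is $\eps$-heavy. By \eqref{heavy}, $\gamma:=n/w(H)$ lies in $[1,B^2/\eps]$.

For $u\notin H$, run Prim's algorithm in the contracted graph of Section \ref{sec:super}, starting from the component of $u$ and stopping on reaching $H$. Let $P_u$ be the union of the components visited before $H$. For $u\in H$, let $P_u=\emptyset$. We count two kinds of pairs.

\smallskip
\emph{Close pairs with $P_u\cap P_v=\emptyset$.}
Let $\pi(u)$ be the node of $H$ closest to $u$ in $\T$. Since $\T[H]$ is a subtree of $\T$ contained in $G$, we have $d_\T(u,v)\ge d_G(\pi(u),\pi(v))$. For $u\notin H$, the node $\pi(u)$ is the endpoint in $H$ of the last edge of the run from $u$.

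Condition also on the contracted capacities, which determine all the runs. The index at which independent exponentials attain their minimum is independent of the value of that minimum. So the endpoints in $H$ of the edges of the contracted graph at $H$ are still independent, and each equals $x$ with probability $w_x/w(H)$. It follows that $\pi(u)$ and $\pi(v)$ are independent when $P_u\cap P_v=\emptyset$. Moreover, for $x\in H$,
\[
\sum_u\P(\pi(u)=x)\le1+\gamma w_x\le\gamma\bar w_x .
\]
The expected number of pairs with $P_u\cap P_v=\emptyset$ and $d_\T(u,v)\le1/\eps$ is therefore at most $\gamma^2Z_{1/\eps}(G)$.

\smallskip
\emph{All pairs with $P_u\cap P_v\ne\emptyset$.}
Fix $u\notin H$, and now condition only on $G$ and the run from $u$. Let $v\notin P_u\cup H$. Until it enters $P_u\cup H$, the run from $v$ compares only edges with an endpoint outside that set. By Lemma \ref{prim}(a), these edges have their original joint law, except for upward shifts on the edges at $P_u$. There is no shift at $H$, which was visited last. If the run from $v$ enters $P_u$ before $H$, it still does so when the shifts are removed, since it makes the same choices until it enters $P_u$. By Lemma \ref{prim}(b), this event thus has probability at most $w(P_u)/w(H)$. So the expected number of nodes $v$ with $P_u\cap P_v\neq\emptyset$ is at most
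\[
|P_u|+\gamma w(P_u)\le\gamma\bar w(P_u).
\]
By Lemma \ref{prim}(b) again, a component $C\ne H$ with $u\notin C$ lies in $P_u$ with probability at most $w(C)/w(H)$. Hence $\sum_u\P(C\subset P_u\mid G)\le|C|+\gamma w(C)\le\gamma\bar w(C)$. Summing over $u$, the expected number of pairs of the second kind is at most
\[
\gamma^2\sum_{C\ne H}\bar w(C)^2=\gamma^2Z_\infty(G-H).
\]

It remains to average over $G$. By Lemma \ref{outside}, \eqref{count} and \eqref{heavy}, we have $\E[Z_\infty(G-H)\mid H=S]\le An/\eps$ for every $\eps$-heavy $S$. Together with \eqref{count2} and $\gamma\le B^2/\eps$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typical}]
The upper bound follows from \eqref{upper}. For the lower bound, fix $0<\eps'<\min(\eps_*,c-1)$. For large $n$, the forest in the statement contains $\T[H_{\eps'}]$. Since $|S|\ge Q(S)/B^2$ for every set $S$, Theorem \ref{small}(a) gives a constant $\eta>0$ such that the largest tree has at least $\eta n$ nodes with probability $1-o(1)$. Lemma \ref{volume} with $\eps=\lambda N^{-1/3}$ then yields
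\[
\P\big(d_\T(U_n,V_n)\le N^{1/3}/\lambda\big)\le o(1)+\frac{AnN}{\lambda^3(\eta n)^2}\le o(1)+\frac{A}{\eta^2\lambda^3}.
\]
For a large constant $\lambda$ the right-hand side is eventually below $1/2$, and so $\E[d_\T(U_n,V_n)]\ge N^{1/3}/(2\lambda)$.
\end{proof}

\renewcommand\refname{Bibliography}
\end{document}
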